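# Li's theorem on traces of reflection groups, by cutting convex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be a discrete reflection group in Euclidean or hyperbolic space. Penghui Li proved that the colimit of the traces of the face stabilizers of a chamber maps fully faithfully to the trace of $W$. We give a short elementary proof. The fibre of Li's map over $w$ is the order complex of the facets meeting the convex set fixed by $w$. Cutting this set along one hyperplane at a time shows that the complex is empty or contractible.

## 1. The theorem and its known proofs

Let $X$ be $\mathbb E^n$ or $\mathbb H^n$. Let $W$ be the group generated by the reflections in a set $\mathfrak H$ of hyperplanes. Assume that $W$ preserves $\mathfrak H$ and, with the discrete topology, acts properly on $X$. We assume neither cocompactness nor finite generation.

Two points lie in the same *facet* if, for every $H\in\mathfrak H$, both lie on $H$ or both lie strictly on the same side of $H$. Facets are ordered by $F\le G$ if $F\subset\overline G$. Fix a chamber (a maximal facet) $C$, and let $\mathscr F_C$ be the poset of facets $I\le C$. Let $W_I$ be the subgroup fixing $I$ pointwise.

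The trace of a group $G$ is $\operatorname{Tr}(G)=G\otimes_{G\times G^{op}}G$, formed in the $\infty$-category of spaces. All colimits of spaces are homotopy colimits. A map of spaces is *fully faithful* if it is an equivalence onto a union of components.

**Theorem 1** (Li [Li, Theorem 1.1]). *The natural map*
$$\operatorname{colim}_{I\in\mathscr F_C^{op}}\operatorname{Tr}(W_I)\longrightarrow \operatorname{Tr}(W)$$
*is fully faithful. Its image consists of the components indexed by conjugacy classes of elements of finite order.*

### Previous work

Li's proof is the only published one I know. It replaces each $\operatorname{Tr}(W_I)$ by a topological groupoid built from fixed loci in the open star of $I$. It shows that the transition maps are open embeddings, and computes the colimit of the underlying groupoids of points stratum by stratum. It then applies Lurie's higher Seifert–van Kampen theorem [Lu, Theorem A.3.1], extended to topological groupoids.

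A second proof can be assembled from the literature. The analogous statement for colimits over an orbit category is due to Lück–Reich–Rognes–Varisco [LRRV, §5]. Moselle [Mo, §1.3] gives a short proof of it from Thomason's theorem and Quillen's Theorem A. To replace the orbit category by $\mathscr F_C$, one needs the fixed sets of finite subgroups in the Davis complex to be contractible. This input contains the geometric difficulty, and is usually deduced from Moussong's CAT(0) theorem [Da, §12.3].

The conjecture on Hecke categories that motivated Theorem 1 was proved by Li–Nadler–Yun [LNY], by much deeper methods.

### What is new

The contribution is the proof, which consists of one induction (§2) and one bijection of simplices (§3). It uses no topological groupoids, open covers, higher Seifert–van Kampen theorem, nerve theorem, Theorem A or CAT(0) metric. Besides formal properties of homotopy colimits, it needs two facts of elementary topology.

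* **(T1)** A union of two contractible subcomplexes with contractible intersection is contractible. Indeed, each deformation retracts onto the intersection.
* **(T2)** A nonempty complex is contractible if each finite subcomplex lies in a contractible subcomplex. Indeed, its homotopy groups vanish.

From the theory of reflection groups it needs only that $\overline C$ is a strict fundamental domain. The appendix recalls the classical proof of this.

Both steps have precedents. The manipulation of homotopy orbits in §3 is standard; compare [LRRV, §5] and [Be, §2]. Convexity of fixed loci is also Li's geometric input. For finite arrangements and open convex sets, Lemma 2 follows from Bandelt–Chepoi–Knauer [BCK, Proposition 15], who apply (T1) to an amalgam decomposition of a complex of oriented matroids. By allowing arbitrary convex sets we can simply cut, with no cell structure or decomposition theorem.

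## 2. Cutting a convex set

In this section $\mathfrak H$ is any set of affine hyperplanes in $\mathbb R^n$, each with a chosen positive side. A point $x$ has a sign vector $\sigma(x)\in\{+,0,-\}^{\mathfrak H}$. Order sign vectors coordinatewise, where $0<+$ and $0<-$, and $+,-$ are incomparable.

For $Y\subset\mathbb R^n$, let $P(Y)$ be the poset of sign vectors of points of $Y$, and let $|P(Y)|$ be its order complex. Say that $H$ *cuts* $Y$ if $Y$ has points strictly on both sides of $H$.

**Lemma 2.** *Let $Y$ be a nonempty convex set in which each segment is cut by only finitely many $H\in\mathfrak H$. Then $|P(Y)|$ is contractible.*

*Proof.* Suppose first that only finitely many hyperplanes cut $Y$, and induct on their number.

If there are none, take $y$ in the relative interior of $Y$. Each $H\in\mathfrak H$ through $y$ contains $Y$, and each other $H\in\mathfrak H$ has $Y$ in the closed half-space containing $y$. So $\sigma(y)$ is the greatest element of $P(Y)$, and $|P(Y)|$ is a cone.

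If $H$ cuts $Y$, let $Y_+$ and $Y_-$ be the intersections of $Y$ with the two closed half-spaces of $H$, and let $Y_0=Y\cap H$. These three sets are nonempty, convex, and cut by fewer hyperplanes than $Y$. A chain of sign vectors cannot have both $+$ and $-$ in coordinate $H$, so
$$|P(Y)|=|P(Y_+)|\cup|P(Y_-)|,\qquad |P(Y_+)|\cap|P(Y_-)|=|P(Y_0)|.$$
By induction and (T1), $|P(Y)|$ is contractible.

In general, a finite subcomplex of $|P(Y)|$ lies in $|P(Y')|$, where $Y'$ is the convex hull of finitely many points of $Y$. A hyperplane cutting $Y'$ cuts the segment between two of these points, so only finitely many cut $Y'$. Hence $|P(Y')|$ is contractible, and (T2) applies. ∎

## 3. Proof of Theorem 1

### Facets

Using the Klein model for $\mathbb H^n$, regard $X$ as a convex subset of $\mathbb R^n$. Geodesics are then straight and hyperplanes are affine. We have two standard facts.

* **(G1)** Each fixed set $X^w$ is convex, and each segment in $X$ is cut by only finitely many $H\in\mathfrak H$.
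* **(G2)** Each $W$-orbit meets $\overline C$ in exactly one point.

The first part of (G1) holds because geodesics are unique, and the second because the action is proper. For (G2), see the appendix.

Facets correspond to the elements of $P(X)$. A point $x\in X$ lies in $\overline G$ exactly when $\sigma(x)\le\sigma(G)$. One direction is continuity; for the other, $(x,y]\subset G$ for any $y\in G$. So the two orders on facets agree, and $\overline C$ is the union of the facets $I\le C$.

By (G2), every facet has the form $gI$ with $g\in W$ and $I\le C$. If also $gI\le C$, then (G2) forces $g$ to fix $I$ pointwise. Hence $I$ is determined by the facet $gI$; call it the *type* of that facet. It also follows that an element preserving a facet fixes it pointwise. In particular $W_I$ is the stabilizer of $I$, and
$$wF=F\iff F\text{ meets }X^w. \tag{1}$$

### Traces

Write $Z/\!/G$ for the homotopy orbits of a $G$-space $Z$. For a $G$-set, this is the nerve of the action groupoid. For a discrete group acting on itself by conjugation, $\operatorname{Tr}(G)\simeq G/\!/G$, naturally in $G$.

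Indeed, $\operatorname{Tr}(G)$ is computed by the cyclic bar construction $[k]\mapsto G^{k+1}$. This is isomorphic to the nerve of the conjugation groupoid: send $(g_0,\dots,g_k)$ to the string of arrows $g_1^{-1},\dots,g_k^{-1}$ starting at the object $g_1\cdots g_kg_0$.

### The argument

For $I\le C$, define a $W$-set
$$E_I=\{(w,F): w\in W,\ F\text{ a facet of type }I,\ wF=F\},\qquad g\cdot(w,F)=(gwg^{-1},gF).$$
For $J\le I$ we have $W_I\subset W_J$, so $(w,gI)\mapsto(w,gJ)$ is a well-defined equivariant map $E_I\to E_J$. This gives a diagram of $W$-sets on $\mathscr F_C^{op}$.

The group $W$ is transitive on facets of type $I$, with stabilizer $W_I$. So $w\mapsto(w,I)$ gives an equivalence of groupoids
$$W_I/\!/W_I\xrightarrow{\ \sim\ }E_I/\!/W.$$
These equivalences commute strictly with the transition maps and with the maps to $W/\!/W$. Homotopy orbits are colimits, so they commute with colimits. The map of Theorem 1 is therefore obtained by applying $(-)/\!/W$ to the equivariant projection
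$$\pi:\operatorname{hocolim}_{I\in\mathscr F_C^{op}}E_I\longrightarrow W,\qquad (w,F)\mapsto w.$$

By the definition of the homotopy colimit [BK, Chapter XII], a $k$-simplex of the source is a chain $I_0\ge\dots\ge I_k$ in $\mathscr F_C$ together with an element $(w,gI_0)\in E_{I_0}$. This is the same as an element $w$ together with a chain
$$gI_0\ge\dots\ge gI_k$$
of facets preserved by $w$. Every such chain occurs exactly once, because types are unique and the facets below $gI_0$ are the $gJ$ with $J\le I_0$. By (1), $\pi$ is thus the projection
$$\coprod_{w\in W}|P(X^w)|\longrightarrow W.$$

By (G1) and Lemma 2, $|P(X^w)|$ is contractible whenever $X^w$ is nonempty. So $\pi$ is an equivalence onto the conjugation-invariant subset $W^f=\{w:X^w\neq\emptyset\}$. Taking homotopy orbits, the map of Theorem 1 is an equivalence onto $W^f/\!/W$, which is a union of components of $W/\!/W$.

Finally, $W^f$ is the set of elements of finite order. Point stabilizers are finite by properness. Conversely, a finite group fixes the barycentre of any orbit (for $\mathbb H^n$, take the normalized sum in the hyperboloid model). ∎

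## 4. The same proof for Coxeter groups

This section is not needed for Theorem 1. Apart from its last paragraph, the argument used only (G1), (G2), and the fact that $W$ permutes the facets preserving their order. So it applies to other convex sets, even when stabilizers are infinite.

**Corollary 3.** *Let $(W,S)$ be a Coxeter system with $S$ finite, and write $W_T=\langle T\rangle$ for $T\subset S$. Let $\mathcal A$ be one of the following posets, ordered by inclusion:*

1. *the subsets $T$ with $W_T$ finite;*
2. *all proper subsets of $S$, provided that $(W,S)$ is infinite and irreducible.*

*Then $\operatorname{colim}_{T\in\mathcal A}\operatorname{Tr}(W_T)\to\operatorname{Tr}(W)$ is fully faithful. Its image is indexed by the conjugacy classes meeting some $W_T$ with $T\in\mathcal A$.*

*Proof.* Let $U$ be the Tits cone and $\mathfrak H$ the set of root hyperplanes. We use these classical facts ([Bo, V.4], [Vi]; see also [Kr, §2]).

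* $U$ is a convex cone on which $W$ acts linearly, and the closed fundamental chamber $\overline C$ meets each orbit exactly once.
* The facets in $\overline C$ are indexed by the subsets $T\subset S$, in reverse order. The facet $C_T$ has stabilizer $W_T$, and $C_S=\{0\}$.
* Only finitely many root hyperplanes strictly separate two given points of $U$.
* The interior of $U$ is the union of the $gC_T$ with $W_T$ finite.
* If $(W,S)$ is infinite and irreducible, then $U\cap(-U)=\{0\}$.

Take $X$ to be the interior of $U$ in case 1, and $U\setminus\{0\}$ in case 2. Then $X$ is convex and $W$-invariant, (G1) and (G2) hold, and $\mathscr F_C^{op}=\mathcal A$. The argument of §3 applies unchanged. An element has a fixed point in $X$ exactly when it is conjugate into some $W_T$ with $T\in\mathcal A$. ∎

## Appendix. The classical proof of (G2)

This is textbook material, also used in [Li]; see [Bo, V.3.3] for the Euclidean case. We recall a proof that covers the full setting of §1.

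By properness, $\mathfrak H$ is locally finite. So the chambers are the facets lying on no hyperplane, and their closures cover $X$. Call two chambers *adjacent along $H$* if $H$ is the only hyperplane separating them. A segment between them then crosses $H$ at a point on no other hyperplane. The reflection $s_H$ exchanges the two halves of a small ball about that point, and hence exchanges the two chambers.

Let $S$ be the set of reflections $s_H$ such that $C$ is adjacent to some chamber along $H$. A generic segment crosses hyperplanes one at a time. So every chamber is reached by a sequence of successively adjacent chambers
$$C,\ s_1C,\ s_1s_2C,\ \dots,\ s_1\cdots s_kC\qquad(s_i\in S). \tag{2}$$
In particular, every orbit meets $\overline C$. Each $H\in\mathfrak H$ has a point on no other hyperplane, so it separates two adjacent chambers $gC$ and $gsC$, with $g\in\langle S\rangle$ and $s\in S$. Then $s_H=gsg^{-1}$, so $S$ generates $W$.

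Now suppose $x$ and $wx$ both lie in $\overline C$. Write $w=s_1\cdots s_k$ with $k$ minimal. We show $wx=x$ by induction on $k$, the case $k=0$ being trivial.

The $i$-th step of (2) crosses only the mirror of $t_i=(s_1\cdots s_{i-1})s_i(s_1\cdots s_{i-1})^{-1}$. If $t_i=s_1$ for some $i>1$, then $s_1\cdots s_i=s_2\cdots s_{i-1}$, contradicting minimality. So the mirror $H$ of $s_1$ is crossed exactly once, and it separates $C$ from $wC$. Hence $wx\in\overline C\cap w\overline C\subset H$, which gives $(s_1w)x=wx\in\overline C$. Since $s_1w$ is shorter than $w$, induction gives $wx=x$. ∎
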